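# Line shape and lifetime of resonant tunneling into higher modes of a bosonic Josephson junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A self-trapped condensate resumes tunneling when its chemical potential meets an excited level of the empty well. We derive this dynamics from the one-dimensional Gross-Pitaevskii equation, with error bounds, for weak tunneling $\epsilon$ and interactions of order one. Every excited level produces the same asymmetric line. Its height, width and frequency scale as $\epsilon^{2/3}$, and it ends in a drop by a factor of four. In wells without a four-wave resonance the oscillation lasts almost until the Rabi time. In harmonic wells, over an explicit range of detunings, it is unstable to the production of atom pairs within logarithmically many periods.

## I. Introduction

A condensate shared between two wells is usually described with one mode per well. That description predicts Josephson oscillations and self-trapping [1], and both have been observed [2].

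Juliá-Díaz, Martorell, Melé-Messeguer and Polls [3] found a further regime by integrating the Gross-Pitaevskii (GP) equation numerically. At strong repulsion the imbalance oscillations grow again, because the condensate aligns with the first excited level of the empty well. They reproduced this with a "(2,3)" two-mode model whose modes are frozen at one reference coupling, and they located the alignment by first-order perturbation theory.

Related effects have been studied through level crossings [4], four-mode truncations [5], Bogoliubov-mode mixing [6] and phonon resonances [7]. Pair instabilities of extended junctions were treated in Refs. [8,9]. These works rely on truncation, linearization or simulation. The few-mode reductions that have been proved [10–12], including the most recent one, require weak nonlinearity and involve only the lowest doublet. To our knowledge no controlled theory exists for the regime of Ref. [3].

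We supply one here. It covers every excited level, contains no adjustable parameter, and gives the line shape in closed form. It also shows that the (2,3) description can itself fail, long before the Rabi time, in harmonic wells of the kind used in Ref. [3].

Several ingredients are classical. The driven Kerr oscillator, with its two-thirds law and its jump, is known from plasma physics and celestial mechanics [13]. We also use Agmon estimates [14], modulation around a ground state [15], and a standard passage from linear to nonlinear instability [16]. The new results are the reduction of the strongly interacting junction to that oscillator and the analysis of its lifetime.

Section II defines the model. Section III states and proves the results, and Sec. IV summarizes them and their limits.

## II. Theoretical description

With $\hbar=m=1$ and $\int|\psi|^2=1$, the GP equation is

$$i\partial_t\psi=h\psi+g|\psi|^2\psi,\qquad h=-\tfrac12\partial_x^2+V. \tag{1}$$

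The coupling $g$ ranges over an arbitrary compact interval $I\subset(0,\infty)$. The imbalance is $z=1-2\int_0^\infty|\psi|^2$, and its amplitude over a time window is $A_z=z_{\max}-z_{\min}$.

We use the norm $\|f\|^2=\langle f,(1+h)f\rangle$, which controls the $L^2$ norm $\|f\|_2$ and the supremum. Equation (1) is globally well posed in this norm and conserves $H=\langle\psi,h\psi\rangle+\frac g2\int|\psi|^4$.

Let $U$ be a smooth well with $U(0)=U'(0)=0$ and with $U''$ between two positive constants. The double well $V$ is even and continuous, with

$$V(x)=U(|x|-a)\quad(|x|\ge\tfrac12),\qquad U(\tfrac12-a)\le V\le U(-a)\quad(|x|\le\tfrac12).$$

The potential of Ref. [3] has $U(y)=y^2$ and $a=2$. We let $a\to\infty$, so that

$$\epsilon=\exp\Big(-\int_{-a}^a\sqrt{2V}\,dx\Big)\to0. \tag{2}$$

Here $\ln(1/\epsilon)$ is of order $a^2$, and the Rabi time is $\epsilon^{-1+o(1)}$.

To define the states of one well, we fill the other up to a fixed height $M$. Put $W_R=(M-V)_+\mathbf 1_{x>0}$ and $W_L(x)=W_R(-x)$, and let $h_L=h+W_R$ and $h_R=h+W_L$. We choose $M$, depending only on $U$ and $I$, so that all energies used below are less than $M-2$.

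Let $\phi_k$ and $E_k$, $k\ge0$, be the real normalized eigenfunctions and the eigenvalues of $h_R$. Let $\Phi_p>0$ minimize the GP energy of $h_L$ at mass $p$, with minimum $\mathcal E(p)$. Then

$$(h_L+g\Phi_p^2)\Phi_p=\mu_p\Phi_p,\qquad \mu_p=\mathcal E'(p)=\mu(gp). \tag{3}$$

Write $\Phi=\Phi_1$ and $\mu=\mu(g)$. The initial state is

$$\psi(0)=(\Phi+s\phi_0)/\|\Phi+s\phi_0\|_2. \tag{4}$$

For $s=0$, the condensate is at rest in the left well and the right well is opened at $t=0$. A small $s\in\mathbb C$ represents a trace of atoms on the right.

For $n\ge1$ define $g_n$ by $\mu(g_n)=E_n$, taking $I$ large enough to contain it. The regime of Ref. [3] is $n=1$. At $g=g_n$ set

$$J=\langle\phi_n,W_R\Phi\rangle,\qquad u=g\,\mu'(g),\qquad \gamma=u+g\int\phi_n^4, \tag{5}$$

with the sign of $\phi_n$ chosen so that $J>0$. As in Ref. [17], the left well enters through the derivative of its chemical potential. The amplitude scale, frequency scale and detuning are

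$$\lambda=(J/\gamma)^{1/3},\qquad \Omega=\gamma\lambda^2,\qquad D=\frac{\mu(g)-E_n}{\Omega}. \tag{6}$$

In the slow time $\tau=\Omega t$, the effective equation will be

$$iB'=-DB+|B|^2B-1,\qquad B(0)=0. \tag{7}$$

It conserves $K(B)=-D|B|^2+\frac12|B|^4-2\operatorname{Re}B$, which vanishes on this solution. Hence $r=|B|^2$ obeys

$$r'=2\operatorname{Im}B,\qquad r'^2=4r-r^2(r/2-D)^2. \tag{8}$$

Let $r_m(D)$ be the smallest positive root of

$$r_m(r_m-2D)^2=16. \tag{9}$$

For $D>0$ the left side has a local maximum $32D^3/27$, which equals 16 at $D_c=3/2^{1/3}$. As $D$ crosses $D_c$, the root $r_m$ falls from $2^{8/3}$ to $2^{2/3}$. For $D\ne D_c$ the motion is periodic, with period

$$T=2\int_0^{r_m}\frac{dr}{\sqrt{4r-r^2(r/2-D)^2}}.$$

## III. Results

All statements below hold for sufficiently large $a$.

**Theorem 1 (line shape).** Let $s=0$ and $0<\eta<1/3$.

(i) Fix $n\ge1$ and $D$. There are $c>0$ and a phase $\theta(t)$ such that, for $0\le\Omega t\le c\ln(1/\epsilon)$,

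$$\big\|\psi-e^{-i\theta}\big(\Phi_{1-\lambda^2r}+\lambda B\phi_n\big)\big\|\le\epsilon^{1-\eta},\qquad |1-z-2\lambda^2r|\le\epsilon^{1-\eta}. \tag{10}$$

Moreover $J=\epsilon^{1+o(1)}$. For $D\ne D_c$ it follows that

$$A_z=2\,(J/\gamma)^{2/3}\,r_m(D)\,[1+o(1)]. \tag{11}$$

(ii) Let $g\in I$ and $d=\min\{1,\min_k|\mu-E_k|\}\ge\epsilon^{2/3}$. Then, for some phase $\theta(t)$,

$$\|\psi-e^{-i\theta}\Phi\|\le\epsilon^{1-\eta}/d\qquad\text{for }0\le t\le\epsilon^\eta\min\{\epsilon^{-1},d^2\epsilon^{-2}\}. \tag{12}$$

Part (ii) shows that, on these time scales, the $g_n$ are the only lines of this strength.

Call $k\neq n$ and $l$ *partners* if the levels of the isolated well $U$ satisfy $E_k+E_l=2E_n$. For a harmonic well and $n=1$, levels 0 and 2 are partners. In that case let $\sigma=\lim_{a\to\infty}g_1\int\phi_1^4/\gamma$, and let $\mathcal M(D)$ be the monodromy matrix, over the period $T$, of

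$$Y_1'=m_-Y_2,\qquad Y_2'=-m_+Y_1,\qquad m_\pm=\kappa_\pm r-\frac D2,\qquad \kappa_\pm=\frac{1+\sigma}4\pm\frac{\sigma}{3\sqrt2}. \tag{13}$$

**Theorem 2 (lifetime).** Fix $n\ge1$, $D\ne D_c$ and $0<\eta<1/3$, and let $|s|\le\lambda^2$.

(i) Suppose that no level has a partner, or that $U$ is harmonic, $n=1$ and $|\operatorname{tr}\mathcal M|<2$. Then for $0\le t\le\epsilon^{-1+\eta}$,

$$\psi=e^{-i\theta}(\Phi_p+\lambda\tilde B\phi_n)+O(\lambda^2),$$

where $1-p=O(\lambda^2)$ and $\tilde B(t)$ stays within $o(1)$ of the orbit of Eq. (7). Equation (11) holds over this whole window.

(ii) Suppose that $U$ is harmonic, $n=1$ and $|\operatorname{tr}\mathcal M|=2\cosh\Gamma T$ with $\Gamma>0$. If $|s|\ge\epsilon^{1-\eta}$, then at a time

$$t_*=\frac{\ln(\lambda/|s|)+O(1)}{\Gamma\Omega}$$

both $|\langle\phi_0,\psi\rangle|^2$ and $|\langle\phi_2,\psi\rangle|^2$ exceed $c\lambda^2$, with $c>0$ independent of $a$ and $s$.

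(iii) For harmonic wells and $n=1$, case (i) holds for all $D\le0$, and case (ii) holds for $1\le D\le6/5$.

In case (ii), an initial population as small as $\epsilon^{2-2\eta}$ grows to the same order as that of the resonant mode.

In the proofs $\bar\epsilon=\epsilon^{1-\nu}$, where $\nu>0$ is fixed and small compared with $\eta$. The constants in $O(\cdot)$ and $\lesssim$ are independent of $a$ and of time.

### A. Analysis of the single-well states

**Localization.** Let $S_R(x)=|\int_a^x\sqrt{2V}|$ and $S_L(x)=S_R(-x)$. Call $f$ *right-localized* if $|f|\le C_\nu e^{-(1-\nu)S_R}$ for every small $\nu>0$, uniformly in $a$. Define *left-localized* in the same way with $S_L$. The function $W_R$ is right-localized.

Since $S_L+S_R\ge\ln(1/\epsilon)$, a left-localized $f_L$ and a right-localized $f_R$ satisfy

$$\|f_Lf_R\|_{L^q}\lesssim\bar\epsilon\quad(1\le q\le\infty),\qquad \int_0^\infty f_L^2\lesssim\bar\epsilon. \tag{14}$$

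Suppose that $(h_R-E)f=F$, with $E\le M-2$, $\|f\|_2\lesssim1$ and $F$ right-localized. Agmon's identity [14] reads

$$\int\tfrac12|(e^\chi f)'|^2+\big(V+W_L-E-\tfrac12\chi'^2\big)e^{2\chi}f^2=\int e^{2\chi}fF.$$

Let $\chi$ grow away from $\chi(a)=0$, with slope $(1-\nu)\sqrt{2V}$ where $V\ge M/\nu$ and slope zero elsewhere. As usual, $\chi$ is first truncated and the truncation is then removed.

We have $\chi=(1-\nu)S_R+O(1)$. The bracket is at least 2 outside a bounded neighborhood of $a$, on which $\chi=0$. So $e^\chi f$ is bounded in $H^1$, and $f$ is right-localized. This applies to each $\phi_k$ that we use. An added nonnegative potential only helps, so $\Phi_p$ is left-localized.

**Comparison with the isolated well.** Cutting these states off at $\frac12\le|x|\le1$ changes their energies by $O(\bar\epsilon)$. The same holds for the states of $U$. By the variational principle, $E_k$ and $\mathcal E(p)$ differ from their isolated-well values by $O(\bar\epsilon)$. The eigenfunctions differ by $O(\bar\epsilon^{1/2})$ in $L^2$, and $\Phi_p$ converges to the unique positive minimizer of the isolated well.

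Put $L_\pm=h_L-\mu_p+(2\pm1)g\Phi_p^2$. Because $L_-\Phi_p=0$ and $\Phi_p>0$, the operator $L_-$ is nonnegative with a simple zero eigenvalue, and $L_+>0$. The convergence above makes the gap of $L_-$ and the lower bound of $L_+$ uniform in $a$.

Differentiating Eq. (3) gives

$$L_+\partial_p\Phi_p=(\partial_p\mu_p)\Phi_p,\qquad \partial_p\mu_p=\frac1{2\langle\Phi_p,L_+^{-1}\Phi_p\rangle}>0. \tag{15}$$

By repeated differentiation, all $p$-derivatives of $\Phi_p$ are left-localized and all derivatives of $\mathcal E$ are bounded. Interpolation, with $\nu$ arbitrary, then extends the $O(\bar\epsilon)$ comparison to $\mu$ and $\mu'$.

**Size of $J$.** Take $\phi_n>0$ on $x\le0$. At $g=g_n$, Green's formula on $x>0$ gives Bardeen's expression [18] with a small correction:

$$J=\tfrac12(\phi_n'\Phi-\phi_n\Phi')(0)-g\int_0^\infty\phi_n\Phi^3 .$$

The last term is $O(\bar\epsilon^2)$.

For $x\ge-a+C$, the function $y=-\Phi'/\Phi$ solves $y'=y^2-Q$, where $Q=2(V+W_R+g\Phi^2-\mu)\ge1$. If $y<1$ somewhere, then $y$ becomes and stays negative, so $\Phi$ does not decay. If $y(x)>1+\sup_{[x,x+1]}\sqrt Q$, then $y$ blows up, so $\Phi$ has a zero. Hence $1\le y\le\sqrt{2V}+C$.

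It follows that $-\Phi'(0)\ge\Phi(0)\ge\epsilon^{1/2}e^{-Ca}$. The same argument gives $\phi_n'(0)\ge\phi_n(0)\ge\epsilon^{1/2}e^{-Ca}$. Together with Eq. (14), this proves $J=\epsilon^{1+o(1)}$. In particular,

$$\lambda^3\le\bar\epsilon\ll\lambda^2. \tag{16}$$

**Positivity of the energy.** For $w=w_1+iw_2$ define

$$\mathcal Q(w)=\langle w,(h-\mu)w\rangle+g\int\Phi^2(3w_1^2+w_2^2).$$

If $E_{j+1}-\mu$ is bounded below by a positive constant, then

$$\mathcal Q(w)\ge c\|w\|^2-C\Big[\langle\Phi,w_1\rangle^2+\langle\partial_p\Phi,w_2\rangle^2+\sum_{k\le j}|\langle\phi_k,w\rangle|^2\Big]. \tag{17}$$

To see this, use a partition $\chi_L^2+\chi_R^2=1$ that varies over $|x|\le a/2$. The localization error is $O(a^{-2})\|w\|_2^2$. On $\chi_Lw$ the form is that of $L_+\oplus L_-$, and its zero mode is controlled because $\langle\Phi,\partial_p\Phi\rangle=\frac12$. On $\chi_Rw$ it is at least that of $h_R-\mu$. This gives Eq. (17) with $\|w\|_2$ in place of $\|w\|$. Adding a small multiple of the inequality $\mathcal Q(w)\ge\|w\|^2-C\|w\|_2^2$ completes the proof.

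### B. Equations for the depleted condensate

While $\psi$ is near the circle $e^{-i\theta}\Phi$, the implicit function theorem gives a unique decomposition [15]

$$\psi=e^{-i\theta}(\Phi_p+v),\qquad v=v_1+iv_2,\qquad \langle\Phi_p,v_1\rangle=\langle\partial_p\Phi_p,v_2\rangle=0. \tag{18}$$

Mass conservation gives $p=1-\|v\|_2^2$, and Eq. (1) becomes

$$\begin{aligned} i\dot v={}&(L_+-W_R)v_1+i(L_--W_R)v_2+(\mu_p-\dot\theta)(\Phi_p+v)-i\dot p\,\partial_p\Phi_p\\ &-W_R\Phi_p+g\Phi_p(2|v|^2+v^2)+g|v|^2v. \end{aligned}\tag{19}$$

Let $b_k=\langle\phi_k,v\rangle$. Near the $n$th resonance write $v=b\phi_n+w$ with $b=b_n$. Off resonance put $b=0$ and $w=v$. In both cases Eq. (14) gives $\int|f_L||v|^2\lesssim\bar\epsilon|b|^2+\|w\|^2$. Three estimates follow for small $\|v\|$.

First, differentiate the constraints in Eq. (18). The terms containing $L_\pm$ vanish by $L_-\Phi_p=0$ and Eq. (15). What remains is a linear system for $\dot p$ and $\dot\theta-\mu_p$, whose matrix is $\frac12$ times the identity up to signs and $O(\|v\|)$. Thus

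$$|\dot p|+|\dot\theta-\mu_p|\lesssim\|w\|^2+\bar\epsilon\|v\|+\bar\epsilon^2. \tag{20}$$

Second, pair Eq. (19) with a fixed, real, right-localized $f$ in the domain of $h$. Equations (14) and (20) give

$$i\partial_t\langle f,v\rangle=\langle(h_R-\dot\theta)f,v\rangle+g\langle f,|v|^2v\rangle-\langle f,W_R\Phi\rangle+O\big(\bar\epsilon(\|w\|+\|v\|^2+\bar\epsilon)\big). \tag{21}$$

No error of order $\bar\epsilon|b|$ appears, because $\int(W_L+\Phi_p^2)|f\phi_n|\lesssim\bar\epsilon^2$.

Third, the energy is exactly

$$\begin{aligned}H={}&\mathcal E(p)-\int W_R\Phi_p^2-2\langle W_R\Phi_p,v_1\rangle+\langle v,hv\rangle\\&+g\int\Big[\Phi_p^2(3v_1^2+v_2^2)+2\Phi_pv_1|v|^2+\tfrac12|v|^4\Big].\end{aligned}$$

Expanding about $p=1$ gives

$$\begin{aligned}H-\mathcal E(1)={}&\mathcal Q(v)-2\langle W_R\Phi,v_1\rangle+\frac{g\mu'}2\|v\|_2^4+\frac g2\int|v|^4\\&+O(\bar\epsilon^2+\|v\|^6+\|v\|\|w\|^2).\end{aligned} \tag{22}$$

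**Proof of Theorem 1(ii).** Here $v(0)=0$ and $H-\mathcal E(1)=O(\bar\epsilon^2)$. Equations (17), (18) and (22) give

$$\|v\|\lesssim\bar\epsilon+\sum_{E_k\le\mu+1}|b_k|.$$

Let $J_k=\langle\phi_k,W_R\Phi\rangle=O(\bar\epsilon)$. Equations (20) and (21) give

$$i\dot b_k=(E_k-\mu)b_k-J_k+O(\|v\|^3+\bar\epsilon\|v\|+\bar\epsilon^2).$$

Integrating the constant drive exactly, we obtain

$$\|v(t)\|\lesssim\bar\epsilon/d+\int_0^t(\|v\|^3+\bar\epsilon\|v\|+\bar\epsilon^2)\,dt'.$$

By continuity, $\|v\|\lesssim\bar\epsilon/d$ for $t\le c\min\{1/\bar\epsilon,d^2/\bar\epsilon^2\}$. This implies Eq. (12). ∎

### C. Dynamics on the resonance line

Fix $n$ and $D$, so that $g-g_n=O(\lambda^2)$. Define

$$\tilde B=b/\lambda,\qquad X(\tau)=\bar\epsilon+\sup_{\tau'\le\tau}\|w(\tau')\|.$$

We work on the maximal interval on which

$$X\le\lambda,\qquad |\tilde B|\le\sqrt{r_m}+1. \tag{23}$$

Each proof below improves these bounds strictly, so they hold throughout the stated time window. Initially $v=s\phi_0+O(\bar\epsilon)$.

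**The resonant mode.** Equation (20) gives $\dot\theta=\mu-u|b|^2+O(X^2+\bar\epsilon\lambda)$. Also $\langle\phi_n,W_R\Phi\rangle=J+O(\bar\epsilon\lambda^2)$. Taking $f=\phi_n$ in Eq. (21) and using Eq. (16),

$$i\tilde B'=-D\tilde B+|\tilde B|^2\tilde B-1+O(X/\lambda). \tag{24}$$

Consequently,

$$|K(\tilde B)|\lesssim(\bar\epsilon+\tau X)/\lambda. \tag{25}$$

**The remainder.** Inserting $v=b\phi_n+w$ in Eq. (22) gives

$$H-\mathcal E(1)=\gamma\lambda^4K(\tilde B)+\mathcal Q(w)+O(\bar\epsilon^2+\bar\epsilon\|w\|+\lambda\|w\|^2).$$

The left side is constant and is $O(|s|^2+\bar\epsilon^2)$. Apply Eq. (17) with $j=n$. By Eq. (18), its first two projections are $O(\lambda^2\|w\|+\bar\epsilon)$. With Eq. (25), we find

$$X^2\lesssim\sup_{\tau'\le\tau}\sum_{k<n}|b_k|^2+|s|^2+\bar\epsilon^2+\bar\epsilon\tau X. \tag{26}$$

Energy conservation therefore controls all other modes, including those above the barrier, once the $n$ levels below the resonance are controlled.

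**The lower levels.** Let $k<n$, or let $k$ be the partner of such a level. Put

$$\Delta_k=E_k-E_n,\qquad F_k=\phi_k\phi_n^2,\qquad C_{kj}=\langle F_k,\phi_j\rangle.$$

Equation (21) gives

$$\begin{aligned}(i\partial_t-\Delta_k)b_k={}&(u|b|^2-\Omega D)b_k+gC_{kn}|b|^2b-J_k\\&+2g|b|^2\langle F_k,w\rangle+gb^2\overline{\langle F_k,w\rangle}+O(\lambda^2\mathcal R),\end{aligned}\tag{27}$$

where

$$\mathcal R=X^2/\lambda+\bar\epsilon X/\lambda^2+\bar\epsilon.$$

To remove the nonresonant terms, solve

$$(h_R-E_k)f_k=F_k-C_{kn}\phi_n-C_{kk}\phi_k,\qquad (h_R-E_*)\tilde f_k=F_k-C_{kn}\phi_n-C_{kl}\phi_l .$$

If $k$ has a partner $l$, take $E_*=E_l=2E_n-E_k+O(\bar\epsilon)$. Otherwise take $E_*=2E_n-E_k$ and omit all terms containing $C_{kl}$. In either case the solutions orthogonal to the kernel are bounded and orthogonal to $\phi_n$. They are right-localized by Sec. III A.

For either solution $f$, Eq. (21) gives

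$$i\partial_t\langle f,w\rangle=\langle(h_R-E_n)f,w\rangle+O(\lambda^2X+\bar\epsilon).$$

Up to errors of this size, therefore,

$$(i\partial_t-\Delta_k)\langle f_k,w\rangle=\langle F_k,w\rangle-C_{kk}b_k,\qquad (i\partial_t-\Delta_k)\overline{\langle\tilde f_k,w\rangle}=-\overline{\langle F_k,w\rangle}+C_{kl}\bar b_l .$$

Define

$$\beta_k=b_k+\frac{gC_{kn}|b|^2b-J_k}{\Delta_k}-2g|b|^2\langle f_k,w\rangle+gb^2\overline{\langle\tilde f_k,w\rangle}.$$

Then $|\beta_k-b_k|\lesssim\bar\epsilon+\lambda^2X$. Since $|\dot b|\lesssim\lambda^3$, Eq. (27) becomes

$$i\beta_k'=\Big[\frac{\Delta_k}\Omega-D+\frac{u+2gC_{kk}}\gamma|\tilde B|^2\Big]\beta_k+\frac{gC_{kl}}\gamma\tilde B^2\bar\beta_l+O(\mathcal R), \tag{28}$$

and Eq. (26) becomes

$$X\lesssim\sup_{\tau'\le\tau}\sum_{k<n}|\beta_k|+|s|+\bar\epsilon(1+\tau). \tag{29}$$

**Proof of Theorem 1(i).** The bracket in Eq. (28) is real and $\mathcal R\lesssim X$, so $|\beta_k|'\lesssim X$. Gronwall's inequality, applied first to Eq. (29) and then to Eq. (24), gives

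$$X+\lambda|\tilde B-B|\lesssim(|s|+\bar\epsilon)e^{C\tau}. \tag{30}$$

By Eq. (14) and $w\perp\phi_n$,

$$1-z=2|b|^2+O(\bar\epsilon+X^2). \tag{31}$$

Set $s=0$ and $\tau\le c\ln(1/\epsilon)$, with $Cc+\nu<\eta$. This proves Eq. (10). For $D\ne D_c$ the window contains a full period, which gives Eq. (11). ∎

### D. Beyond the (2,3) dynamics

For a harmonic well and $n=1$, Gaussian integration gives

$$\frac{C_{00}}{C_{11}}=\frac23,\qquad \frac{C_{22}}{C_{11}}=\frac7{12},\qquad \frac{C_{02}}{C_{11}}=\frac1{3\sqrt2},\qquad C_{11}=\int\phi_1^4.$$

The corrections at finite $a$ are $O(\bar\epsilon^{1/2})$, and $\Delta_0+\Delta_2=O(\bar\epsilon)$. Both contribute only $O(\mathcal R)$ to Eq. (28). Thus $Z=e^{i\Delta_0t}(\beta_0,\bar\beta_2)$ satisfies

$$iZ'=\mathcal A(\tilde B)Z+O(\mathcal R),\qquad \mathcal A(B)=\frac{\sigma|B|^2}{12}+\begin{pmatrix}\Lambda&\kappa B^2\\-\kappa\bar B^2&-\Lambda\end{pmatrix}, \tag{32}$$

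where $\Lambda=-D+(1+\sigma/4)|B|^2$ and $\kappa=\sigma/(3\sqrt2)$. The off-diagonal entries describe two atoms in level 1 scattering into levels 0 and 2. The homogeneous system conserves $|Z_1|^2-|Z_2|^2$.

On $0<\tau<T$ write $B=\sqrt r\,e^{-i\vartheta}$. Equation (7) and $K=0$ give

$$\vartheta'=\tfrac34r-\tfrac12D. \tag{33}$$

Remove the scalar term of $\mathcal A(B)$ by a phase, and substitute $Z_1=e^{-i\vartheta}(Y_1+iY_2)$ and $Z_2=e^{i\vartheta}(Y_1-iY_2)$. The homogeneous system becomes Eq. (13). Over one period $\vartheta$ changes by an odd multiple of $\pi$. The monodromy of Eq. (32) is therefore conjugate to $\mathcal M$, up to a factor of modulus one.

**Proof of Theorem 2(i).** We construct a norm $N$, equivalent to the Euclidean norm of the relevant $\beta_k$, such that $N'\lesssim\mathcal R$. If there are no partners, Eq. (28) shows that $N=\sum_{k<n}|\beta_k|$ has this property.

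In the harmonic case, an annulus around the orbit is filled with periodic solutions of the differential equation in (7). Their monodromies have two distinct eigenvalues of modulus one. At each point of the annulus, split $Z=Z^++Z^-$ along the eigenvectors of the monodromy based at that point, and set

$$N^2=\sum_\pm\big||Z_1^\pm|^2-|Z_2^\pm|^2\big|.$$

The two eigenvectors are orthogonal for the conserved indefinite form, so neither is null. Hence $N$ is a norm. It depends smoothly on the base point and is conserved by the error-free equations. With base point $\tilde B$, the errors in Eqs. (24) and (32) give $N'\lesssim X^2/\lambda+\mathcal R\lesssim\mathcal R$.

Now suppose that $X\le C_1\lambda^2$, with $C_1\ge1$, and that $\tilde B$ lies in a small annulus around the orbit. Then $\mathcal R\lesssim C_1^2\bar\epsilon$, and Eq. (29) yields

$$X\le C\big[\lambda^2+C_1^2\bar\epsilon(1+\tau)\big],$$

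with $C$ independent of $C_1$. For $t\le\epsilon^{-1+\eta}$ we have $\bar\epsilon(1+\tau)=o(\lambda^2)$. Taking $C_1>2C$ therefore improves the assumed bound on $X$.

Equation (25) then gives $|K(\tilde B)|\lesssim\bar\epsilon/\lambda+Jt=o(1)$. The orbit is a regular level curve of $K$, so $\tilde B$ stays within $o(1)$ of it. This closes the argument. Equation (31) bounds $A_z$ from above, and Eq. (30) shows that the bound is attained asymptotically in the first period. ∎

**Proof of Theorem 2(ii).** Put $y(\tau)=|s|e^{\Gamma\tau}$. Let $Z^{\rm lin}$ solve $iZ'=\mathcal A(B)Z$ with initial value $(s,0)$.

The growing and decaying Floquet solutions both have $|Z_1|=|Z_2|$, because $|Z_1|^2-|Z_2|^2$ is conserved. So $(s,0)$ is not in the decaying direction. It follows that $|Z^{\rm lin}|\le C_0y$ for all $\tau$, and that both components of $Z^{\rm lin}$ exceed $c_0y$ in modulus for large $\tau$.

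Consider times at which $|Z|\le2C_0y$ and $y\le c_1\lambda$, with $c_1$ small. Equation (29) gives $X\lesssim y$. In action-angle variables for Eq. (7), errors grow at most linearly in time. Hence Eq. (24) gives

$$|\tilde B-B|\lesssim\frac1\lambda\Big[(1+\tau)\bar\epsilon+\int_0^\tau(1+\tau-\tau')X\,d\tau'\Big]\lesssim\frac y\lambda .$$

The linear propagator is $O(e^{\Gamma(\tau-\tau')})$. Duhamel's formula for Eq. (32) now yields

$$|Z-Z^{\rm lin}|\lesssim y\Big(\frac y\lambda+\frac{\bar\epsilon\tau}{\lambda^2}+\frac{\bar\epsilon}{|s|}\Big)\le y\,[c_1+o(1)].$$

For small fixed $c_1$ the assumed bounds therefore persist until $y=c_1\lambda$, which defines $t_*$. At that time both components of $Z$ exceed $c_0c_1\lambda/2$ in modulus. Finally, $|\langle\phi_k,\psi\rangle|=|\beta_k|+o(\lambda)$ for $k=0,2$. ∎

### E. Stable and unstable detunings

We now prove Theorem 2(iii). For the isolated well, Eq. (15), the Cauchy-Schwarz inequality and the minimizing property of $\Phi$ give

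$$0<u\le\tfrac12\langle\Phi,L_+\Phi\rangle=g\int\Phi^4\le g\int\phi_0^4=\tfrac43\,g\int\phi_1^4 .$$

Thus $3/7\le\sigma<1$, and

$$0.256<\kappa_-<\tfrac4{15},\qquad 0.458<\kappa_+<\tfrac34. \tag{34}$$

Let the solutions of Eq. (13) starting at $(0,1)$ and $(1,0)$ point along $(\sin\xi,\cos\xi)$ and $(\cos\zeta,-\sin\zeta)$, respectively. Then $\xi(0)=\zeta(0)=0$ and

$$\xi'=m_-\cos^2\xi+m_+\sin^2\xi,\qquad \zeta'=m_+\cos^2\zeta+m_-\sin^2\zeta.$$

The Wronskian is positive, so $|\zeta-\xi|<\pi/2$.

Put $L=T/2$. The coefficients are even about $L$. Hence $\mathcal M=PF^{-1}PF$, where $F$ is the fundamental matrix at $L$ and $P=\operatorname{diag}(1,-1)$. This gives

$$\tfrac12\operatorname{tr}\mathcal M=\frac{\cos(\zeta+\xi)}{\cos(\zeta-\xi)}\bigg|_{\tau=L}. \tag{35}$$

For $D<D_c$, the point $B$ leaves the origin in the direction $+i$, stays in the upper half-plane, and reaches the positive real axis at $\tau=L$. By Eq. (33),

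$$\int_0^L\big(\tfrac34r-\tfrac12D\big)\,d\tau=\frac\pi2. \tag{36}$$

**The range $D\le0$.** Here $0<m_-\le m_+<\frac34r-\frac12D$ on $(0,L]$. By Eq. (36), both $\xi(L)$ and $\zeta(L)$ lie in $(0,\pi/2)$. Equation (35) gives $|\operatorname{tr}\mathcal M|<2$.

**The range $1\le D\le6/5$.** We show that $\xi(L)<0<\zeta(L)$. By Eq. (35), this implies $\operatorname{tr}\mathcal M>2$.

*The sign of $\xi(L)$.* Let $G=4/D+\frac34r^2$ and $\xi_*=-\arctan(r'/G)$, which vanishes at $0$ and at $L$. Equation (8) gives $r''=2-D^2r+\frac32Dr^2-\frac12r^3$. With the upper bounds in Eq. (34),

$$\xi_*'-m_-\cos^2\xi_*-m_+\sin^2\xi_*\ge\frac{\Pi(r)}{G^2+r'^2},$$

where

$$\begin{aligned}\Pi&=-r''G+r'^2\big(\tfrac34r+\tfrac D2\big)-\big(\tfrac4{15}r-\tfrac D2\big)G^2\\&=a_1r-\frac{3+D^3}2r^2+\Big(\frac2{5D}+\frac{D^2}2\Big)r^3-\frac{7D}{32}r^4+\frac3{80}r^5\end{aligned}$$

and $a_1=6D-64/(15D^2)>0$. Completing the square in the first two terms and in the last two gives

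$$\frac{\Pi}{r^3}\ge\frac2{5D}+\Big(\frac12-\frac{245}{768}\Big)D^2-\frac{(3+D^3)^2}{16a_1}.$$

The first two terms exceed $2/(5D)+0.18D^2$. By the arithmetic-geometric mean inequality, this is at least $3(0.0072)^{1/3}>0.579$.

The subtracted term is at most $15/26<0.577$. Indeed, $(3+D^3)^2/16-15a_1/26$ is convex in $D$, zero at $D=1$ and negative at $D=6/5$.

Hence $\Pi>0$ for $r>0$, and comparison gives $\xi(L)<\xi_*(L)=0$.

*The sign of $\zeta(L)$.* Let $\zeta_*=\int_0^\tau(\frac25r-\frac12D)\,d\tau'$. For $r\le2D$, Eq. (8) gives $r'^2\ge(4-8D^3/27)r\ge3.488\,r$. The minimum of $\zeta_*$ on $[0,L]$ occurs at $r=5D/4$, so

$$\zeta_*\ge-\frac{2D}3\sqrt{\frac{5D/4}{3.488}}>-0.53 .$$

The time needed to reach $r=2D$ is at most $2\sqrt{2D/3.488}<2/D$. At that moment $\operatorname{Re}B=0$, and afterwards $\vartheta'\ge D$. Therefore $DL<2+\pi/2<8\pi/7$. Equation (36) now gives

$$\zeta_*(L)=(8\pi-7DL)/30>0.$$

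So $\zeta_*$ returns to zero at some $\tau_1<L$.

On $[0,\tau_1]$ we have $0.458\cos^2\zeta_*+0.256\sin^2\zeta_*>2/5$. Thus $\zeta_*$ is a subsolution there, and $\zeta(\tau_1)\ge0$. On $[\tau_1,L]$ we have $m_+>0$, so $\zeta$ can cross zero only upward. Hence $\zeta(L)>0$. ∎

### F. Critical coupling

Reference [3] estimates the first resonance of a harmonic well of frequency $\omega$ at $g^{(2,3)}=\sqrt{2\pi\omega}$, which is $2.98$ for $\omega=\sqrt2$. The limit of $g_1$ as $a\to\infty$ satisfies instead

$$1.189<g_1/g^{(2,3)}<1.252. \tag{37}$$

In the units of Ref. [3], this is $3.54<g_1<3.74$.

To prove it, scale to $\omega=1$, so that $\mu=3/2$. Let $e_K$, $e_V$ and $e_I$ be the kinetic, trap and interaction energies of the isolated condensate. The stationary equation, the virial theorem and the uncertainty relation give

$$e_K+e_V+2e_I=\tfrac32,\qquad e_V-e_K=\tfrac12e_I,\qquad e_Ke_V\ge\tfrac1{16}.$$

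Hence $3-4e_I\ge\sqrt{1+e_I^2}$, so $e_I<0.4735$. The total energy $\frac32-e_I$ therefore exceeds $1.0265$.

A Gaussian trial state of width $5/4$ has energy $0.550625+0.4\,g_1/\sqrt{2\pi}$. This cannot be less than the minimum, which proves the lower bound.

For the upper bound, the same identities give $\langle x^2\rangle=\frac32(1-e_I)$. At fixed mass and second moment, the convex functional $\int\rho^2$ is minimized by an inverted parabola. Thus $\int\Phi^4\ge3/\big(5\sqrt{5\langle x^2\rangle}\big)$, and

$$g_1=\frac{2e_I}{\int\Phi^4}\le\frac{10\sqrt5}3\,e_I\sqrt{\tfrac32(1-e_I)}<3.137<1.252\sqrt{2\pi}.$$

### G. Experimental signatures

The state (4) can be prepared by blocking one well with a repulsive potential and then removing the block. A scan of the atom number or the scattering length should then show three features.

1. Amplitudes measured at different barriers, and for different $n$, collapse onto the single curve $r_m(D)$ under the scaling (6). The cloud in the second well has $n$ nodes.
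2. Each line peaks at $\mu-E_n=3(\gamma J^2/2)^{1/3}$, where $A_z$ approaches $2^{11/3}(J/\gamma)^{2/3}$. The period of Eq. (7) diverges there, and the amplitude then falls by a factor of four.
3. In harmonic wells, on part of the rising side of the first line, the even modes $\phi_0$ and $\phi_2$ grow together. A fixed anharmonicity that moves $2E_1-E_0$ off the spectrum suppresses this growth over the window of Theorem 2(i).

## IV. Conclusions

The third-mode regime of Ref. [3] is the first of a sequence of resonances at $\mu(g)=E_n$. For weak tunneling the full GP equation reduces at each of them to Eq. (7), which fixes the position, height, width and period of the line. The reduction lasts almost until the Rabi time when the resonant level cannot decay into a pair of levels. In harmonic wells it can fail after a time of order $J^{-2/3}\ln(1/J)$, and Eq. (13) gives the criterion for $n=1$.

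The theorems are asymptotic in the well separation, so they do not certify numerical accuracy at the value $a=2$ of Ref. [3]. They start from the equilibrium state of one well, whereas Ref. [3] superposes two stationary states of the double well. The interval $1\le D\le6/5$ is not claimed to be the whole unstable set. A macroscopic initial population of the second well, the motion after $t_*$, and corrections beyond mean field are not treated.
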